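\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\title{A short proof of an explicit sub-Weyl bound for $\zeta(1/2+it)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Van der Corput's method, exponent pairs, sub-Weyl bound, Riemann zeta function.}
\subjclass[2010]{Primary 11L07, 11M06}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Patel and Yang that $|\zeta(1/2+it)|\le 66.7\,t^{27/164}$ for $t\ge 3$. The bound comes from integrating a single explicit exponent pair estimate. Apart from the Riemann--Siegel formula the proof is self-contained, and its constants can be checked by hand.
\end{abstract}

\maketitle

\section{Introduction}
How large the Riemann zeta-function can be on the critical line is a long-standing question. The Lindel\"of Hypothesis predicts that $\zeta(1/2+it)\ll_\epsilon t^{\theta+\epsilon}$ holds with $\theta=0$. The method of Weyl, Hardy and Littlewood gives $\theta=1/6$. Titchmarsh \cite{Tit31}, \cite[Thm.\ 5.18]{Tit86} reached $\theta=27/164$ by van der Corput's method, and Bourgain \cite{Bou17} reached $\theta=13/84$ using decoupling.

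Explicit work on zeros and primes calls for bounds with numerical constants. At the Weyl exponent, Hiary, Patel and Yang \cite{HPY24} proved
\begin{equation}\label{weyl}
|\zeta(1/2+it)|\le 0.618\,t^{1/6}\log t,\qquad t\ge3,
\end{equation}
and later refinements are listed in the appendix of \cite{Fio26}. Titchmarsh's bound was made explicit by Patel \cite{Pat21}, with the constant $307.098$. Patel and Yang \cite{PY24} then proved the following.

\begin{theorem}\label{main}
If $t\ge3$, then
\[
|\zeta(1/2+it)|\le 66.7\,t^{27/164}.
\]
\end{theorem}

The proof in \cite{PY24}, which is the only one we know of, develops an explicit truncated Poisson formula and a refined stationary phase estimate, and imports the derivative tests of Yang \cite{Yan24}. It splits the Riemann--Siegel sum into three ranges and arrives at a bound with seven free parameters. These are optimised by computer on each of $163$ intervals covering $60\le\log t\le875$, and once more for larger $t$. Smaller $t$ are covered by \eqref{weyl} and a second bound from \cite{HPY24}. The Poisson formula has since been sharpened by Dhiman, Kadiri and Quesada-Herrera \cite{DKQ26}.

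Here we prove Theorem \ref{main} with one range of summation, one fixed choice of parameters and no machine computation. We use no earlier subconvexity bound, and we prove every exponential sum estimate that we need.

\subsection{Approach and exponential sums}
Write $e(x):=\exp(2\pi ix)$ and
\[
S_f(I):=\sum_{n\in I}e(f(n)).
\]
Intervals of summation are bounded and may or may not contain their endpoints. Phase functions are real and smooth on the closure of the interval. The notation $O^*(B)$ stands for a quantity of modulus at most $B$.

Van der Corput's method (see \cite{GK91}) has two operations. The $A$ process replaces $f$ by its differences $f(x+r)-f(x)$. The $B$ process replaces $S_f(I)$ by a dual sum, indexed by the integer values of $f'$. Like \cite{Tit86,Pat21,PY24}, we use the exponent pair $ABA^3B(0,1)=(11/82,57/82)$. With $T=t/(2\pi)\ge95^8$, we obtain it in the form
\begin{equation}\label{pair}
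\Bigl|\sum_{n\in I}n^{-it}\Bigr|\le0.18\,T^{11/82}a^{23/41}+1,\qquad I\subseteq[a,16a/15],
\end{equation}
for all $15/16\le a\le\sqrt T$. Theorem \ref{main} follows on integrating \eqref{pair} against $a^{-3/2}\,da$. For smaller $T$, trivial estimates suffice.

\subsection{An explicit $A$ process}
We state the Weyl--van der Corput inequality with a real parameter $q$, so that nothing has to be rounded later. The proof is the usual one, with a continuously sliding window as in Gallagher's lemma \cite{Gal70}.

\begin{lemma}\label{Aprocess}
Let $L,q>0$ be real, and let $I$ contain at most $L$ integers. For integers $1\le r<q$ put $g_r(x):=f(x+r)-f(x)$, $I_r:=I\cap(I-r)$ and $w_r:=2(q-r)/q^2$. Then
\[
\frac{|S_f(I)|^2}{L^2}\le\Bigl(1+\frac qL\Bigr)\Bigl(\frac1q+\sum_{1\le r<q}w_r\frac{|S_{g_r}(I_r)|}{L}\Bigr).
\]
Moreover, for $0\le s<1$,
\begin{equation}\label{weights}
\sum_{1\le r<q}w_r\Bigl(\frac qr\Bigr)^s\le\frac{2}{(1-s)(2-s)},\qquad
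\sum_{1\le r<q}w_r\Bigl(\frac rq\Bigr)^s\le2^{-s}.
\end{equation}
\end{lemma}

\begin{proof}
The function $W(y):=S_f(I\cap(y,y+q])$ has integral $qS_f(I)$ and vanishes outside an interval of length $L+q$. By the Cauchy--Schwarz inequality,
\[
\frac{q^2|S_f(I)|^2}{L+q}\le\int_{\mathbb R}|W(y)|^2\,dy=\sum_{\substack{m,n\in I\\|m-n|<q}}(q-|m-n|)\,e(f(m)-f(n)).
\]
The diagonal contributes at most $qL$, and the terms with $|m-n|=r$ contribute at most $2(q-r)|S_{g_r}(I_r)|$. This proves the first claim.

The first sum in \eqref{weights} is at most $2\int_0^1(1-x)x^{-s}\,dx$, because the integrand decreases. In particular $\sum w_r\le1$. Also $\sum w_rr/q\le1/2$, since each term is at most $1/(2q)$. H\"older's inequality now gives the second bound.
\end{proof}

\subsection{Sources of simplification}
The tools in this article are classical. The saving comes from three changes in how they are combined.

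First, we remove the secondary term of the fifth derivative test. In \cite{PY24} that term adds a multiple of $a^{147/328}t^{61/328}$ to \eqref{pair}. After weighting by $a^{-1/2}$ it exceeds $t^{27/164}$ for $a<t^{7/17}$, so the sum must be split there and the pieces balanced against each other. However, when the secondary term dominates, the fourth derivative test applied to the same dual sum gives the bound we want (Lemma \ref{oneterm}). Switching between tests in this way is familiar from the non-explicit theory; compare \cite[Thm.\ 2.9]{GK91}.

Second, we use the $B$ process only when it shortens a sum of length about $a$ to one of length less than $a^{2/3}$. In the remaining case the third derivative test is already good enough. We can then afford an error $O(1)$ for each term of the dual sum. So the truncated Poisson formula can be replaced by a comparison of one sum with one integral, and the crudest form of stationary phase is sufficient (Lemma \ref{local}).

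Third, we write $n^{-1/2}$ as an integral over the intervals $[a,16a/15]$ that contain $n$. This takes the place of a subdivision into blocks with integer endpoints.

\section{Summation formulae and derivative tests}
In this section we estimate a sum over an interval on which $|f'|\le1/2$. Both the derivative tests and the $B$ process will be built from this case.

Let $w$ be smooth and monotonic on $[\alpha,\beta]$, with values in an interval of length $\ell$ that contains $0$. Integration by parts gives
\begin{equation}\label{parts}
\Bigl|\int_\alpha^\beta w(x)f'(x)e(f(x))\,dx\Bigr|\le\frac{|w(\alpha)|+|w(\beta)|+|w(\beta)-w(\alpha)|}{2\pi}\le\frac\ell\pi.
\end{equation}
Taking $w=1/f'$, we recover the first derivative test (cf.\ \cite{Rog05}): if $f'$ is monotonic and $|f'|\ge\theta>0$, then
\begin{equation}\label{first}
\Bigl|\int_\alpha^\beta e(f(x))\,dx\Bigr|\le\frac1{\pi\theta}.
\end{equation}
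The next lemma combines explicit forms of three classical estimates; see \cite{vdC21} and \cite[Lem.\ 4.4, 4.6 and 4.8]{Tit86}.

\begin{lemma}\label{local}
Suppose that $|f'|\le1/2$ and $f''\ge\mu>0$ on an interval $J$. Then
\begin{equation}\label{localbound}
|S_f(J)|\le2.3\,(1+\mu^{-1/2}).
\end{equation}
If moreover $|f'''|\le\Lambda$ on $J$, and $f'(c)=0$ with $(c-Y,c+Y)\subseteq J$ for some $Y>0$, then
\begin{equation}\label{localformula}
S_f(J)=\frac{e(f(c)+1/8)}{f''(c)^{1/2}}+O^*\Bigl(2.3+\frac4{\pi\mu Y}+\frac\pi6\Lambda Y^4\Bigr).
\end{equation}
\end{lemma}

\begin{proof}
Insert the boundedly convergent series $\{x\}-\frac12=-\sum_{m\ne0}e(mx)/(2\pi im)$ into Euler's summation formula. Each endpoint contributes at most $1/2$, whether or not it belongs to $J$, so
\[
S_f(J)=\int_Je(f(x))\,dx-\sum_{m\ne0}\frac1m\int_Jf'(x)e(f(x)+mx)\,dx+O^*(1).
\]
The function $w=f'/(f'+m)$ is monotonic and lies between $-1/(2|m|-1)$ and $1/(2|m|+1)$. We apply \eqref{parts} with the phase $f(x)+mx$ and $\ell=4|m|/(4m^2-1)$, and obtain
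\begin{equation}\label{sumint}
\Bigl|S_f(J)-\int_Je(f(x))\,dx\Bigr|\le1+\frac8\pi\sum_{m\ge1}\frac1{4m^2-1}=1+\frac4\pi<2.3.
\end{equation}

The part of $J$ where $|f'|\le\theta$ has length at most $2\theta/\mu$, and \eqref{first} applies on either side of it. Hence the integral in \eqref{sumint} has modulus at most $2\theta/\mu+2/(\pi\theta)$. For $\theta=(\mu/\pi)^{1/2}$ this equals $4(\pi\mu)^{-1/2}<2.3\,\mu^{-1/2}$, which proves \eqref{localbound}.

For \eqref{localformula}, let $P(x):=f(c)+\frac12f''(c)(x-c)^2$. The main term is the Fresnel integral $\int_{\mathbb R}e(P(x))\,dx$. Where $|x-c|\ge Y$, both $|f'|$ and $|P'|$ are at least $\mu Y$. By \eqref{first}, restricting the integrals of $e(f)$ and $e(P)$ to $|x-c|<Y$ therefore costs at most $4/(\pi\mu Y)$ in total. On that range $|e(f(x))-e(P(x))|\le\frac\pi3\Lambda|x-c|^3$, and this bound integrates to $\frac\pi6\Lambda Y^4$.
\end{proof}

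We next prove van der Corput's derivative tests, by the induction of \cite[Thm.\ 5.13]{Tit86}. Explicit versions for all orders are given in \cite{Yan24} and \cite{AdR24}. As in the latter, we state the bound as a maximum.

\begin{lemma}\label{tests}
Let $2\le k\le5$, $K:=2^{k-1}$ and $L,\lambda>0$. Suppose that $I$ contains at most $L$ integers and that $\lambda/2\le|f^{(k)}|\le\lambda$ on $I$. Then
\[
|S_f(I)|\le c_kL\max\bigl\{\lambda^{1/(2K-2)},\,L^{-2/K}\lambda^{-1/(2K-2)}\bigr\},
\]
where $(c_2,c_3,c_4,c_5):=(10.5,\ 5.5,\ 3,\ 2.5)$.
\end{lemma}

\begin{proof}
Let $k=2$. We may assume that $f''>0$ and, after shrinking $I$, that $I$ has length at most $L$. We may also assume that $\lambda<1/100$, as the claim is otherwise trivial. Cut $I$ at the points where $f'\in\mathbb Z+\frac12$. This gives at most $L\lambda+2\le3\max\{L\lambda,1\}$ pieces. On each piece, \eqref{localbound} applies to $f(x)-\nu x$ for a suitable integer $\nu$, and gives the bound $2.3(1+(2/\lambda)^{1/2})<3.5\,\lambda^{-1/2}$. The case $k=2$ follows.

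Now let $k\ge3$, and put
\[
q:=\lambda^{-1/(K-1)},\qquad s:=\frac1{K-2},\qquad M:=\max\{q^{-1},\,qL^{-4/K}\}.
\]
The claim is that $|S_f(I)|^2\le c_k^2ML^2$, so we may assume that $c_k^2M<1$. Then $q>1$ and $L>(c_k^2q)^{K/4}\ge c_k^{K/2}q>30q$. In the notation of Lemma \ref{Aprocess}, the mean value theorem gives $r\lambda/2\le|g_r^{(k-1)}|\le r\lambda$ on $I_r$. Since $(q\lambda)^s=q^{-1}$, the case $k-1$ shows that for $1\le r<q$,
\[
\frac{|S_{g_r}(I_r)|}L\le c_{k-1}\max\Bigl\{\Bigl(\frac rq\Bigr)^sq^{-1},\,\Bigl(\frac qr\Bigr)^sqL^{-4/K}\Bigr\}\le c_{k-1}\Bigl(\frac qr\Bigr)^sM.
\]
Lemma \ref{Aprocess} now yields
\[
|S_f(I)|^2\le\frac{31}{30}\Bigl(1+\frac{2c_{k-1}}{(1-s)(2-s)}\Bigr)ML^2.
\]
For $k=3,4,5$ we have $s=\frac12,\frac16,\frac1{14}$, and the coefficient of $ML^2$ is less than $30$, $9$, $5$ respectively. In each case it is less than $c_k^2$.
\end{proof}

If the fourth derivative is also under control, the fifth derivative test holds with its first term alone.

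\begin{lemma}\label{oneterm}
Let $L,\lambda>0$ satisfy $L^3\lambda\ge1$. Suppose that $I$ contains at most $L$ integers, and that on $I$
\[
L\lambda\le|f^{(4)}|\le2L\lambda,\qquad\lambda/2\le|f^{(5)}|\le\lambda.
\]
Then $|S_f(I)|\le3L\lambda^{1/30}$.
\end{lemma}

\begin{proof}
We may assume that $\lambda\le1$. If $2L\ge\lambda^{-8/15}$, then $L^{-1/8}\lambda^{-1/30}\le2^{1/8}\lambda^{1/30}$. Since $2.5\cdot2^{1/8}<3$, the claim follows from Lemma \ref{tests} with $k=5$. Otherwise $2L\lambda<\lambda^{7/15}$, and we take $k=4$. The two terms in the maximum are then $(2L\lambda)^{1/14}<\lambda^{1/30}$ and
\[
L^{-1/4}(2L\lambda)^{-1/14}\le L^{-9/28}\lambda^{-1/14}\le\lambda^{1/28}\le\lambda^{1/30}.\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{main}}
Throughout this section, $T:=t/(2\pi)$ and $h:=16/15$. The one result we quote is the following standard consequence of the Riemann--Siegel formula with Gabcke's remainder estimate \cite{Gab79}.

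\begin{lemma}[{\cite[Lem.\ 2.1]{Hia16}}]\label{RS}
If $t\ge200$, then
\[
|\zeta(1/2+it)|\le2\Bigl|\sum_{n\le\sqrt T}n^{-1/2-it}\Bigr|+1.48\,t^{-1/4}+0.127\,t^{-3/4}.
\]
\end{lemma}

We only use the fact that the last two terms add up to less than $1$. Until \S\ref{computations} we assume that $T\ge95^8$. Since $\frac{54}{41}\log95>5.997>\log402$, we have
\begin{equation}\label{402}
T^{27/164}\ge95^{54/41}>402.
\end{equation}

The sum in \eqref{pair} is the complex conjugate of $S_f(I)$ with $f(x)=T\log x$, so we study the differences of this function. For $a>0$ and an integer $r$ with $1\le r\le a/15$, put
\[
g(x)=g_r(x):=T\log(x+r)-T\log x,\qquad V:=\frac{Tr}{a^2}.
\]
By the mean value theorem, on $[a,ha-r]$ we have
\begin{equation}\label{gder}
\frac V{h^2}\le-g'\le V,\qquad\frac{1.6V}a\le g''\le\frac{2V}a,\qquad\frac{3V}{a^2}\le-g'''\le\frac{6V}{a^2}.
\end{equation}
For real $\nu>0$, let $x_\nu>0$ be the solution of $g'(x_\nu)=-\nu$, and let $\phi$ be the dual phase:
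\[
x_\nu=\Bigl(\frac{Tr}\nu+\frac{r^2}4\Bigr)^{1/2}-\frac r2,\qquad\phi(\nu):=g(x_\nu)+\nu x_\nu.
\]

\subsection{The $A^3B(0,1)$ process}
We first bound the dual sum.

\begin{lemma}\label{dual}
Suppose that $V\le a/95$, and that the interval $I\subseteq[V/h^2,V]$ contains at most $V/8$ integers. Then
\[
|S_\phi(I)|\le3.26\,\frac V8\Bigl(\frac a{V^4}\Bigr)^{1/30}.
\]
\end{lemma}

\begin{proof}
For $\nu\in I$ we have $r\nu/(4T)\le r^2/(4a^2)\le1/900$. By the binomial theorem,
\[
\phi'(\nu)=x_\nu=-\frac r2+aV^{1/2}\sum_{j\ge0}\binom{1/2}j\Bigl(\frac r{4T}\Bigr)^j\nu^{j-1/2}.
\]
Differentiate $m$ times, where $m=3$ or $4$. For $j\ge1$, the ratio of the $j$th term to the term $j=0$ then has modulus at most
\[
\frac12\,900^{-j}\prod_{i=1}^m\frac{|2j-(2i-1)|}{2i-1}\le\frac12\,900^{-j}(2j)^4\le\frac12\Bigl(\frac{16}{900}\Bigr)^j.
\]
These bounds sum to $8/884<0.01$. Therefore
\begin{align*}
|\phi^{(4)}(\nu)|&=\frac{15}8\,\frac a{V^3}\Bigl(\frac V\nu\Bigr)^{7/2}\bigl(1+O^*(0.01)\bigr),\\
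|\phi^{(5)}(\nu)|&=\frac{105}{16}\,\frac a{V^4}\Bigl(\frac V\nu\Bigr)^{9/2}\bigl(1+O^*(0.01)\bigr).
\end{align*}
As $1\le V/\nu\le h^2$, $h^7<1.58$ and $h^9<1.8$, it follows that
\[
\frac{1.5a}{V^3}\le|\phi^{(4)}|\le\frac{3a}{V^3},\qquad\frac{6a}{V^4}\le|\phi^{(5)}|\le\frac{12a}{V^4}.
\]
Thus Lemma \ref{oneterm} applies with $L=V/8$ and $\lambda=12a/V^4$, for which $L^3\lambda=3a/(128V)>1$. Finally, $3\cdot12^{1/30}<3.26$.
\end{proof}

\subsection{The $B$ process}
The next lemma is an explicit form of the exponent pair $BA^3B(0,1)=(11/30,8/15)$. It places no restriction on the size of $V$.

\begin{lemma}\label{differenced}
For every interval $J\subseteq[a,ha-r]$,
\[
|S_g(J)|\le\tfrac12\,a^{8/15}V^{11/30}+4.2\,(a/V)^{1/2}.
\]
\end{lemma}

\begin{proof}
We distinguish two cases. In both we use $Va^2=Tr\ge95^8$.

\subsubsection*{Case 1: $V\ge a^{2/3}$}
The interval $J$ has length at most $a/15-1$, so it contains at most $L:=a/15$ integers. By \eqref{gder}, Lemma \ref{tests} applies with $k=3$ and $\lambda=6V/a^2$. The first term of the maximum is the larger, because
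\[
L^3\lambda^2=\frac{36}{3375}\,\frac{V^2}a=\frac{36}{3375}\Bigl(\frac{V^3}{a^2}\Bigr)^{5/8}(Va^2)^{1/8}\ge\frac{36\cdot95}{3375}>1.
\]
Since $6^{1/6}<1.35$ and $a^{2/15}\le V^{1/5}$, we conclude that
\[
|S_g(J)|\le\frac{5.5\cdot6^{1/6}}{15}\,a^{2/3}V^{1/6}\le\tfrac12\,a^{8/15}V^{11/30}.
\]

\subsubsection*{Case 2: $V<a^{2/3}$}
Now $a^{8/3}>Va^2\ge95^8$, and so
\begin{equation}\label{sizes}
a/V>a^{1/3}>95,\qquad Z:=a^{8/15}V^{-19/30}>a^{1/9}>4.5.
\end{equation}
Cut $J$ at the points where $g'\in\mathbb Z+\frac12$. On each piece, Lemma \ref{local} applies to $g(x)+\nu x$ for a suitable integer $\nu$, with $\mu=1.6V/a$ and $\Lambda=6V/a^2$. By \eqref{localbound} and \eqref{sizes}, the first and last pieces together contribute at most
\begin{equation}\label{ends}
4.6\bigl(1+0.8\,(a/V)^{1/2}\bigr)\le4.2\,(a/V)^{1/2}.
\end{equation}

On each of the other pieces, $g'+\nu$ increases from $-1/2$ to $1/2$; call this piece $J_\nu$. The indices $\nu$ are consecutive integers in $[V/h^2,V]$. There are at most $V/8$ of them, since $g'$ varies on $J$ by at most $(1-h^{-2})V=31V/256$. As $g''\le2V/a$, the point $x_\nu$ is at distance at least $a/(4V)$ from both ends of $J_\nu$. We may therefore use \eqref{localformula} with $c=x_\nu$ and $Y=a/(VZ)$. By \eqref{sizes} and the inequality $a^{-2/3}V^{1/6}<a^{-5/9}$, the error term is
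\[
2.3+\frac{4Z}{1.6\pi}+\pi a^{-2/3}V^{1/6}Z\le\Bigl(\frac{2.3}{4.5}+0.8+\frac\pi{4.5^5}\Bigr)Z<1.4\,Z.
\]
Summing over $\nu$, we obtain
\[
\Bigl|\sum_\nu S_g(J_\nu)\Bigr|\le\Bigl|\sum_\nu\frac{e(\phi(\nu))}{g''(x_\nu)^{1/2}}\Bigr|+1.4\,\frac{VZ}8.
\]
The weights $g''(x_\nu)^{-1/2}$ are positive, decreasing in $\nu$, and at most $\mu^{-1/2}<0.791\,(a/V)^{1/2}$. By Abel's inequality and Lemma \ref{dual}, the sum on the right has modulus at most
\[
0.791\Bigl(\frac aV\Bigr)^{1/2}\cdot3.26\,\frac V8\Bigl(\frac a{V^4}\Bigr)^{1/30}<2.6\,\frac{VZ}8.
\]
So the pieces $J_\nu$ contribute at most $VZ/2=\frac12a^{8/15}V^{11/30}$ in total. Adding \eqref{ends} completes the proof.
\end{proof}

\subsection{The $A$ process}
One more differencing gives \eqref{pair}.

\begin{lemma}\label{block}
Let $T\ge95^8$ and $1/h\le a\le\sqrt T$. For every interval $I\subseteq[a,ha]$,
\[
\Bigl|\sum_{n\in I}n^{-it}\Bigr|\le0.18\,T^{11/82}a^{23/41}+1.
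\]
\end{lemma}

\begin{proof}
After removing at most one term from the end of the sum, we may assume that $I$ contains at most $L:=a/15$ integers. We apply Lemma \ref{Aprocess} with $f(x)=T\log x$ and $q:=a^{36/41}T^{-11/41}$. From the bounds on $a$ and \eqref{402},
\[
\frac qL=15a^{-5/41}T^{-11/41}\le16\,T^{-1/4}<0.002,\qquad
\Bigl(\frac{aq}T\Bigr)^{1/2}\le T^{-27/164}<\frac1{400}.
\]
If $I_r$ is non-empty, then $r\le a/15$ and $I_r\subseteq[a,ha-r]$. Substituting $V=Tr/a^2$ in Lemma \ref{differenced} gives
\begin{align*}
\frac{|S_{g_r}(I_r)|}L&\le7.5\,a^{-6/5}(Tr)^{11/30}+63\Bigl(\frac a{Tr}\Bigr)^{1/2}\\
&\le\frac1q\Bigl(7.5\Bigl(\frac rq\Bigr)^{11/30}+\frac{63}{400}\Bigl(\frac qr\Bigr)^{1/2}\Bigr).
\end{align*}
By \eqref{weights} and the inequality $2^{-11/30}<0.776$,
\[
\frac{|S_f(I)|^2}{L^2}\le\frac{1.002}q\Bigl(1+7.5\cdot0.776+\frac{63}{400}\cdot\frac83\Bigr)=\frac{1.002\cdot7.24}q<\frac{2.7^2}q.
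\]
Hence $|S_f(I)|\le2.7\,Lq^{-1/2}=0.18\,T^{11/82}a^{23/41}$.
\end{proof}

\subsection{Computations}\label{computations}
We have $(2\pi)^{27/164}>1.353$ and $66.7\cdot1.353>90.24$. So for a given $t$, Theorem \ref{main} follows from
\begin{equation}\label{goal}
|\zeta(1/2+it)|\le90.24\,T^{27/164}.
\end{equation}

Suppose first that $T\ge95^8$. For every $n\ge1$,
\[
\frac2{\sqrt n}=\frac1{\sqrt h-1}\int_{n/h}^n\frac{da}{a^{3/2}},\qquad\text{where}\quad\frac1{\sqrt h-1}=15+4\sqrt{15}<30.5.
\]
We multiply by $n^{-it}$, sum over $n\le\sqrt T$, and exchange the sum and the integral. Lemmas \ref{RS} and \ref{block} then give
\begin{align*}
|\zeta(1/2+it)|&\le1+30.5\int_{1/h}^{\sqrt T}\Bigl|\sum_{a\le n\le\min\{ha,\sqrt T\}}n^{-it}\Bigr|\,\frac{da}{a^{3/2}}\\
&\le1+30.5\Bigl(0.18\cdot\frac{82}5\,T^{11/82+5/164}+2\sqrt h\Bigr)\\
&\le90.04\,T^{27/164}+65.
\end{align*}
By \eqref{402} we have $65<0.2\,T^{27/164}$, and \eqref{goal} follows.

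Next, suppose that $t\ge200$ and $T<95^8$. We use Lemma \ref{RS} with the trivial bound $\sum_{n\le x}n^{-1/2}\le2\sqrt x-1$. Since $T^{7/82}<95^2/95^{54/41}<9025/402<22.5$, we get
\[
|\zeta(1/2+it)|\le4T^{1/4}=4T^{7/82}\,T^{27/164}<90\,T^{27/164},
\]
which again gives \eqref{goal}.

Finally, suppose that $3\le t<200$, and put $s=1/2+it$. The elementary formula
\[
\zeta(s)=\sum_{n\le100}n^{-s}+\frac{100^{1-s}}{s-1}-s\int_{100}^\infty\frac{\{x\}}{x^{s+1}}\,dx
\]
shows that $|\zeta(s)|\le19+10/3+201/5<66.7$. Theorem \ref{main} is proved.\qed

\section{Conclusion and future work}
The constants above were rounded so as to reach $66.7$ with little arithmetic. We have not tried to lower that value, and we do not recover the smaller constants that \cite{PY24} tabulates for particular bounded ranges of $t$. The most visible losses are in Lemma \ref{tests} and in the second bound of \eqref{weights}.

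It would be interesting to know whether longer chains of $A$ and $B$ processes can be treated in the same way. The natural first case is Phillips's exponent $229/1392$ \cite{Phi33}, where Lemma \ref{local} would have to be applied to the dual sums as well.

\end{document}
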